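# Tall–Wraith monoids of unstable operations without freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stacey and Whitehouse proved that the unstable operations of a multiplicative cohomology theory $E$ form a Tall–Wraith monoid if every $E_*(\underline E_k)$ is free. We show that no hypothesis on $E$ is needed once cohomology with coefficients is taken as the underlying algebraic structure. The resulting formal plethory descends to ordinary $E^*$-algebras exactly when the modules $E_*(\underline E_k)$ are flat. We also remove the Prüfer hypothesis from Bauer's version of the theorem. We prove the original conclusion of Stacey and Whitehouse for every $p$-complete Landweber exact theory, including every Morava $E$-theory, although freeness fails for all of them. Counterexamples show that the changes of setting in the general results are needed.

## 1. Introduction

Ring spectra are associative, commutative and unital up to homotopy. Spaces are CW complexes, and $X_+$ denotes $\Sigma^\infty X_+$. The space $\underline E_k$ represents $E^k(-)$, and $\mathrm{Alg}$ is the category of graded-commutative $E^*$-algebras. Modules are graded, elements are homogeneous, and Koszul signs are suppressed. A complex oriented $E$ is *Landweber exact* if $E_*\otimes_{MU_*}MU_*(-)\to E_*(-)$ is an isomorphism on all spectra.

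### Previous results

To my knowledge, the best previous results are the following two.

* **Stacey–Whitehouse** [SW, Corollary 5.4], building on Boardman–Johnson–Wilson [BJW]. Suppose that every $E_*(\underline E_k)$ is free. Then $E^*(\underline E_*)$ is a Tall–Wraith monoid in complete filtered $E^*$-algebras, and the completed cohomology $\widehat E^*(X)$ of every space is a module over it. Mycroft and Whitehouse [MW] give a direct proof under the same hypothesis.
* **Bauer** [Ba, Theorem 1.5]. Suppose that $E_*$ is a Prüfer domain, and that each pro-module $\{E^*K\}$, indexed by the finite subcomplexes $K\subset\underline E_k$, is pro-flat. Then the operations form a formal plethory. Bauer expresses the hope that the Prüfer restriction can be removed.

For Landweber exact theories, the Hopf rings and the linear theory of unstable comodules are studied in [HH, HT, BH, Th]. Neither of the two theorems above applies to Morava $E$-theory of height at least $2$.

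### New results

Let $\mathcal V$ be a many-sorted finitary variety. A *formal scheme* is a functor $\mathcal V\to\mathrm{Set}$ that is a small filtered colimit of representable functors. A *formal plethory* is a comonad $T$ on $\mathcal V$ whose components $A\mapsto (TA)_s$ are formal schemes. If the components are representable, this is exactly a Tall–Wraith $\mathcal V$-monoid [SW, §2.3]. A *module* over $T$ is a formal scheme $F$ with a coassociative, counital map $F\to F\circ T$.

For an infinite regular cardinal $\kappa$, Section 3 defines a variety $\mathcal V_E^\kappa$. It is the natural target of cohomology with coefficients,
$$\mathbb E(X)=\big(C\mapsto[X_+,E\wedge C]\big),$$
where $C$ runs over spectra with fewer than $\kappa$ cells. Restricting to spheres gives a functor $U:\mathcal V_E^\kappa\to\mathrm{Alg}$ with $U\mathbb E(X)=E^*X$.

**Theorem A.** *Let $E$ be any ring spectrum.*

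1. *The unstable operations on $\mathbb E$ form a formal plethory $\mathbb T$ on $\mathcal V_E^\kappa$, and every space naturally determines a module over it. In particular this holds for finite coefficient spectra ($\kappa=\aleph_0$).*
2. *If $\kappa>\max(\aleph_0,|E_*|)$, then $\mathbb T$ is a Tall–Wraith $\mathcal V^\kappa_E$-monoid, with no topology. Its component indexed by $(S^k,S^l)$ is $E^l(\underline E_k)$. The uncompleted algebra $\mathbb E(X)$ is a module for every space $X$.*

For ordinary algebras, put
$$X_E(A)=\operatorname*{colim}_{K\subset X\text{ finite}}\mathrm{Alg}(E^*K,A),\qquad (TA)^k=(\underline E_k)_E(A).$$

**Theorem B.** *Let $E$ be a ring spectrum, with arbitrary coefficient ring.*

1. *If each $\{E^*K\}_{K\subset\underline E_k}$ is pro-flat, then $T$ is a formal plethory on $\mathrm{Alg}$ and every $X_E$ is a module.*
2. *This hypothesis holds if every $E_*(\underline E_k)$ is flat, and in particular for every Landweber exact $E$.*
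3. *For $\kappa=\aleph_0$, the natural map $U\mathbb T\to TU$ is an isomorphism if and only if every $E_*(\underline E_k)$ is flat.*

Part 1 removes the Prüfer hypothesis from [Ba, Theorem 1.5]. We compose in the category of all formal algebra schemes. Bauer's separate results on the subcategory of flat schemes and on linearisation are not addressed.

The next theorem stays in the original category of [SW]. An endomorphism of a module has *finite rank* if it factors through a finitely generated free module. A module is *locally projective* if each finite subset is fixed pointwise by such an endomorphism.

**Theorem C.**

1. *Let $E\ne0$ be Landweber exact, with every $\pi_nE$ $p$-adically complete. Then $E^*(\underline E_*)$ is a Tall–Wraith monoid in complete filtered $E^*$-algebras, and every $\widehat E^*(X)$ is a module. However, $E_*(\underline E_k)$ is not projective for any $k\geq1$.*
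2. *Let $E$ be any ring spectrum with every $E_*(\underline E_k)$ locally projective. Then $\widehat E^*(\underline E_*)$ is such a monoid, and every $\widehat E^*(X)$ is a module.*

Part 1 covers all Morava $E$-theories, as well as $MU^\wedge_p$ and $BP^\wedge_p$. Part 2 covers Tate $K$-theory, for which freeness also fails (Example 5.4).

Finally, let $(T^{\rm fil}A)^k$ be the set of continuous homomorphisms from $\widehat E^*(\underline E_k)$ to a discrete algebra $A$. A *compatible ring structure* on $T$ or $T^{\rm fil}$ is a lift of the functor to graded rings for which the tautological maps $x\mapsto x^*$, defined on $E^*K$ for finite $K$, are ring homomorphisms. The plethory structures of Theorems B and C include such a lift.

**Theorem D.**

1. *For $E=H\mathbb Z$, $ku$, $ko$ and $tmf$, neither $T$ nor $T^{\rm fil}$ has a compatible ring structure.*
2. *Let $E=HR$ for a commutative ring $R$. If $pR=p^2R$ for all primes $p$, then $T$ is a formal plethory. Otherwise $T$ has no compatible ring structure.*
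3. *There is a Landweber exact $E$ for which $T^{\rm fil}$ has no compatible ring structure.*

So the coefficients cannot be dropped from Theorem A, and pro-objects cannot be replaced by filtered algebras in Theorem B.

Enlarging the target of a homology theory is an old idea, going back to Freyd's abelian envelope. See [Sc] for a recent use in the stable setting, and [Bal] for plethories over symmetric monoidal additive theories.

## 2. A recognition principle

The first lemma shows that formal plethories are the comonoids in a monoidal category.

**Lemma 2.1.** *A functor $F:\mathcal V\to\mathrm{Set}$ is a formal scheme if and only if it preserves finite limits, and preserves $\lambda$-filtered colimits for some regular $\lambda$. Hence the endofunctors whose components are formal schemes are closed under composition and act on formal schemes.*

*Proof.* Necessity is clear. For sufficiency, enlarge $\lambda$ beyond $\aleph_0$ and the number of sorts and operations. The algebras of cardinality less than $\lambda$ form an essentially small category closed under finite limits. The restriction of $F$ to it is left exact, so it is a filtered colimit of representables.

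This formula for $F$ extends to all of $\mathcal V$. Indeed, both sides preserve $\lambda$-filtered colimits, and each algebra is the $\lambda$-filtered union of its subalgebras of cardinality less than $\lambda$. ∎

Call a complex *small* if it has fewer than $\kappa$ cells. Let $h$ be a contravariant functor from the homotopy category of spaces to $\mathcal V$, with $h(X)_s=[X,R_s]$ for spaces $R_s$. Put
$$X_h(A)=\operatorname*{colim}_{K\subset X\text{ small}}\mathcal V(h(K),A).$$
Maps and homotopies from small complexes land in small subcomplexes. So $X\mapsto X_h$ is a functor from the homotopy category to formal schemes.

**Proposition 2.2.** *Suppose that $(\prod_i R_{s_i})_h\to\prod_i(R_{s_i})_h$ is an isomorphism for every finite list of sorts, including the empty list. Then $(TA)_s=(R_s)_h(A)$ defines a formal plethory, and $X_h$ is a module, naturally in $X$.*

This is a form of the density comonad construction; compare [BJW, §8] and [SW, §5].

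*Proof.* By Yoneda's lemma, the $R_s$ form a $\mathcal V$-algebra in the homotopy category. The hypothesis therefore makes $TA$ a $\mathcal V$-algebra, naturally in $A$.

For small $K$ and $f\in K_h(A)=\mathcal V(h(K),A)$, define
$$f^\sharp:h(K)\to TA,\qquad f^\sharp(x)=x_*(f)\quad\text{for }x:K\to R_s .$$
This is a homomorphism, since for an operation $w$ of $\mathcal V$,
$$f^\sharp(w(x_1,\dots,x_n))=w_*(x_1,\dots,x_n)_*f=w(x_{1*}f,\dots,x_{n*}f).$$
For $g:A\to A'$ and a map $j:K\to L$ of small complexes, we have
$$Tg\circ f^\sharp=(gf)^\sharp,\qquad (fj^*)^\sharp=f^\sharp j^*. \tag{2.1}$$

We also have:

$(*)$ Every finite list of elements of $TA$ lies in the image of a single $f^\sharp$.

Indeed, the list comes from an element of $(\prod R_{s_i})_h(A)$. Represent this element by $f$, and apply $f^\sharp$ to the projections.

By (2.1), $[f]\mapsto[f^\sharp]$ defines a map $\rho_X:X_h(A)\to X_h(TA)$, natural in $X$ and $A$. Let $\delta:TA\to TTA$ have components $\rho_{R_s}$. For an operation $r\in[R_s,R_t]$, define the natural map
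$$\mathrm{ev}_r:(TA)_s\to A_t,\qquad [f:h(K)\to A]\mapsto f(r|_K).$$
Then $\mathrm{ev}_rf^\sharp(x)=f(r(x))$. Put $\epsilon=\mathrm{ev}_{\rm id}$. This formula and the naturality of $\rho$ give
$$\epsilon f^\sharp=f,\qquad \delta f^\sharp=f^{\sharp\sharp}. \tag{2.2}$$

By $(*)$ and (2.2), $\epsilon$ and $\delta$ are homomorphisms. The comonad axioms can be checked after composing with an arbitrary $f^\sharp$:
$$\epsilon\delta f^\sharp=f^\sharp=(\epsilon f^\sharp)^\sharp=T\epsilon\circ\delta f^\sharp,\qquad
\delta\delta f^\sharp=f^{\sharp\sharp\sharp}=(\delta f^\sharp)^\sharp=T\delta\circ\delta f^\sharp .$$
The module axioms for $\rho_X$ are the equations (2.2). ∎

This structure does encode the operations. On $h(K)$ the coaction is $\mathrm{id}^\sharp$, and $\mathrm{ev}_r\,\mathrm{id}^\sharp(x)=r(x)$. Moreover $\mathrm{ev}_r\,\mathrm{ev}_{r'}\,\delta=\mathrm{ev}_{r\circ r'}$, so $\delta$ encodes composition.

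## 3. Proof of Theorem A

For spectra $C,C'$ put
$$\mathcal K(C,C')=[C,E\wedge C'].$$
The multiplication of $E$ defines composition and smash products of these morphisms. Since $E$ is a commutative monoid in the stable homotopy category, the result is an additive symmetric monoidal category. Let $\mathcal K_\kappa$ be a skeleton of its full subcategory on the spectra with fewer than $\kappa$ cells.

**Definition.** $\mathcal V^\kappa_E$ is the category of additive lax symmetric monoidal functors $A:\mathcal K_\kappa\to\mathrm{Ab}$.

Explicitly, $A$ consists of abelian groups $A(C)$, homomorphisms $u_*$ for the morphisms $u$, a unit $1\in A(S^0)$, and natural bilinear products
$$A(C)\times A(C')\to A(C\wedge C')$$
that are associative, commutative and unital. All the axioms are equations, so this is a finitary variety.

Put $(UA)^n=A(S^n)$. The object $\mathbb E(X)=\mathcal K(X_+,-)$ belongs to $\mathcal V_E^\kappa$. Its product is $u\cdot v=(u\wedge v)\Delta$, and its unit is the collapse map $e:X_+\to S^0$. Its components are represented by the spaces $R_C=\Omega^\infty(E\wedge C)$.

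For example, take $E=H\mathbb Z$ and $\kappa=\aleph_0$. Every object of $\mathcal K_\kappa$ is then a sum of spheres and Moore spectra. So $\mathbb E(X)$ amounts to integral and mod $n$ cohomology, with coefficient maps, Bocksteins and products.

**Lemma 3.1.** *For small $K$, the homomorphisms $\mathbb E(K)\to A$ correspond naturally to the elements $a\in A(K_+)$ that are grouplike, meaning*
$$\Delta_*a=a\cdot a,\qquad e_*a=1.$$
*The functor $X\mapsto X_{\mathbb E}$ preserves all finite products.*

*Proof.* By Yoneda's lemma, the additive natural transformations $\mathbb E(K)\to A$ are the maps $u\mapsto u_*a$ with $a\in A(K_+)$. Such a map preserves the unit exactly when $e_*a=1$. It preserves products exactly when
$$(u\wedge v)_*\Delta_*a=(u\wedge v)_*(a\cdot a)\quad\text{for all }u,v.$$
Taking $u=v=\mathrm{id}$ proves the first statement.

If $a\in A(K_+)$ and $b\in A(L_+)$ are grouplike, so is $a\cdot b\in A((K\times L)_+)$, by associativity and commutativity. Its projections are $a\cdot e_*b=a$ and $e_*a\cdot b=b$. Conversely, a grouplike $c\in A((K\times L)_+)$ satisfies
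$$c=(p_1\wedge p_2)_*\Delta_*c=p_{1*}c\cdot p_{2*}c.$$
Thus $(K\times L)_{\mathbb E}=K_{\mathbb E}\times L_{\mathbb E}$. For a point, the only grouplike element is $1$.

The products $K\times L$ are cofinal among the small subcomplexes of $X\times Y$. Filtered colimits commute with finite products, so the second statement follows. ∎

Lemma 3.1 and Proposition 2.2 prove Theorem A(1).

Now let $\kappa>\max(\aleph_0,|E_*|)$. Then $\pi_*(E\wedge C)$ has cardinality less than $\kappa$, so $R_C$ can be chosen small. Hence
$$(\mathbb TA)(C)=\mathcal V_E^\kappa(\mathbb E(R_C),A)$$
is representable, and $\mathbb E(R_{S^k})(S^l)=E^l(\underline E_k)$.

For any $X$, the natural map $\mathbb E(X)\to\mathbb T\mathbb E(X)$, $x\mapsto x^*$, equals $\mathrm{id}^\sharp$ when $X$ is small. Every finite list of elements of $\mathbb E(X)$ is pulled back from a small complex $\prod R_{C_i}$. So this map is a homomorphism and satisfies the coaction axioms for all $X$. This proves Theorem A(2). ∎

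## 4. Proof of Theorem B

From now on $\kappa=\aleph_0$, and $K,K',L,L'$ denote finite complexes. Unadorned tensor products of $E^*$-modules are over $E^*$.

Call a pro-module $P$ *pro-flat* if $N\mapsto P\otimes N$ is an exact functor from modules to pro-modules. This includes every system that is pro-isomorphic to a system of flat modules, which is Bauer's condition. The next lemma is the usual Künneth argument; compare [Ba, §4.1].

**Lemma 4.1.** *If $\{E^*K\}_{K\subset X}$ is pro-flat, then $(X\times Y)_E\cong X_E\times Y_E$ for every $Y$.*

*Proof.* For a finite spectrum $C$, consider the map of pro-modules
$$\{E^*K\otimes E^*C\}_K\to\{E^*(K_+\wedge C)\}_K .$$
Both sides take cofibre sequences in $C$ to long exact sequences in the abelian category of pro-modules. They agree on spheres, so they agree for all $C$. Taking $C=L_+$, we see that the algebra maps
$$c:P_K=E^*K\otimes E^*L\longrightarrow Q_K=E^*(K\times L)$$
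form an isomorphism of pro-modules.

They also form an isomorphism of pro-algebras. For each $K$ there are $K'\supset K$ and a module map $g:Q_{K'}\to P_K$ such that $gc$ and $cg$ are transition maps. Thus $g$ is an algebra map on $c(P_{K'})$. For large $K''$, the image of $Q_{K''}\to Q_{K'}$ lies in $c(P_{K'})$. So the composite $Q_{K''}\to P_K$ is an algebra map, as required.

The tensor product is the coproduct in $\mathrm{Alg}$, so $(X\times L)_E=X_E\times L_E$. Now take the colimit over $L\subset Y$. ∎

Also $(\mathrm{pt})_E$ is a point, since $E^*$ is initial in $\mathrm{Alg}$. Proposition 2.2 now gives Theorem B(1).

We will use the following fact, which holds because $\mathrm{Tor}$ commutes with filtered colimits.

**(F)** A filtered colimit $M=\operatorname{colim}M_\alpha$ is flat if each $M_\alpha\to M$ factors through a flat module.

**Proposition 4.2.** *For a space $X$, the following are equivalent.*

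1. *$E_*X$ is flat.*
2. *Each finite $K\subset X$ lies in a finite $L\subset X$ such that the inclusion $j\in\mathcal K(K_+,L_+)$ is a finite sum $\sum m_i\circ b_i$, with $b_i\in E^{n_i}K=\mathcal K(K_+,S^{n_i})$ and $m_i\in E_{n_i}L=\mathcal K(S^{n_i},L_+)$.*
3. *The map $\gamma:X_{\mathbb E}(A)\to X_E(UA)$, $[f]\mapsto[Uf]$, is bijective for every $A\in\mathcal V_E^{\aleph_0}$.*

*Proof.* (1)⇒(2). By flatness, $E_*X\otimes E^*K\to[K_+,E\wedge X_+]_*$ is a map of cohomology theories in $K$. It is an isomorphism for a point, hence for finite $K$. So the inclusion $K\to X$ has the form $\sum m_i\circ b_i$. By compactness, both the $m_i$ and this equation lift to some finite $L$.

(2)⇒(1). Each map $E_*K\to E_*X$ factors through a free module. Apply (F).

(2)⇒(3). For $a\in A(K_+)$, define $\bar a:E^*K\to UA$ by $\bar a(u)=u_*a$. Under Lemma 3.1, $\gamma[a]=[\bar a]$. With $j$ as in (2), we have $j_*a=\sum m_{i*}\bar a(b_i)$. So $\gamma$ is injective.

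For surjectivity, let $f:E^*K\to UA$ be an algebra map, and put $a=\sum m_{i*}f(b_i)\in A(L_+)$. For $u\in E^*L$, linearity of $f$ gives
$$\bar a(u)=\sum(u\circ m_i)_*f(b_i)=f\Big(\sum u\circ m_i\circ b_i\Big)=f(j^*u).$$
Thus $\bar a$ is an algebra map. Hence $e_*a=1$, and $c=\Delta_*a-a\cdot a$ is killed by $(u\wedge v)_*$ for all $u,v\in E^*L$.

Apply (2) again to obtain an inclusion $j'=\sum m'_i\circ b'_i$ of $L$ in some $L'$. Then
$$(j'\wedge j')_*c=\sum_{i,l}(m'_i\wedge m'_l)_*(b'_i\wedge b'_l)_*c=0.$$
So $j'_*a$ is grouplike, and $\gamma[j'_*a]=[f]$.

(3)⇒(2). Fix $K$, and let $A(C)$ be the degree zero part of $E_*C\otimes E^*K$. External products in homology and cup products in $E^*K$ make $A$ an object of $\mathcal V_E^{\aleph_0}$. The map
$$\phi:A\to\mathbb E(K),\qquad m\otimes b\mapsto m\circ b$$
is a homomorphism, and $U\phi$ is an isomorphism. By (3), $X_{\mathbb E}(\phi)$ is bijective. In particular its image contains the class of $\mathrm{id}_{\mathbb E(K)}$. So for some $L$, the inclusion $j\in\mathbb E(K)(L_+)$ lies in the image of $\phi$. This is (2). ∎

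Taking $X=\underline E_k$ proves Theorem B(3).

Condition (2) implies that $E^*L\to E^*K$ factors through a free module. So $\{\mathrm{Tor}_1(E^*K,N)\}_K$ is pro-zero for every $N$, and $\{E^*K\}$ is pro-flat.

The following lemma therefore completes the proof of Theorem B(2). No novelty is claimed for it: approximation by products of the spaces $\underline{MU}_j$ goes back to Kashiwabara and to [HT].

**Lemma 4.3.** *If $E$ is Landweber exact, then $MU_*(\underline E_k)$ is flat over $MU_*$, and $E_*(\underline E_k)$ is flat over $E_*$.*

*Proof.* Let $K\subset\underline E_k$ be finite. By Spanier–Whitehead duality, $E^*K=E^*\otimes_{MU^*}MU^*K$. Write the class of the inclusion as $\sum e_ix_i$, with $e_i\in E^*$ and $x_i\in MU^{k_i}K$. The inclusion then factors, up to homotopy, through the finite product $W=\prod\underline{MU}_{k_i}$.

Every $MU_*(\underline{MU}_j)$ is free [Wi, RW, BJW], so $MU_*W$ is free. By (F), $MU_*(\underline E_k)$ is flat. The second claim follows by base change. ∎

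## 5. Proof of Theorem C

Let $Q_K(X)$ be the image of $E^*X\to E^*K$. By definition, $\widehat E^*X=\lim_KQ_K(X)$, filtered by the kernels of the projections. The coproduct of $\widehat E^*X$ and $\widehat E^*Y$ in complete filtered algebras is
$$\widehat E^*X\,\widehat\otimes\,\widehat E^*Y=\lim_{K,L}\;Q_K(X)\otimes Q_L(Y).$$

We use two published results.

* [Ad]: The map $E^*X\to\lim_KE^*K$ is surjective. Hence so is $E^*X\to\widehat E^*X$.
* [SW, Corollary 5.3]: Suppose that $\widehat\bigotimes_i\widehat E^*(\underline E_{k_i})\to\widehat E^*(\prod_i\underline E_{k_i})$ is an isomorphism of complete filtered algebras for all finite lists $(k_i)$. Then $\widehat E^*(\underline E_*)$ is a Tall–Wraith monoid in complete filtered algebras, and every $\widehat E^*X$ is a module.

By Theorem D(3), flatness alone does not give this Künneth isomorphism. We use the following criterion.

**Proposition 5.1.** *Suppose that $M=E_*X$ is flat and has a submodule $D$ with these properties.*

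* *(a) For each finite subset of $M$, there is a finite rank endomorphism $\phi$ such that $1-\phi$ carries the subset into $D$.*
* *(b) For finite $L$, every module map $D\to E^*L$, of any degree, is zero.*

*Then $\widehat E^*X\,\widehat\otimes\,\widehat E^*Y\to\widehat E^*(X\times Y)$ is an isomorphism of complete filtered algebras for every $Y$.*

*Proof.* Fix $K\subset X$. As in Proposition 4.2, its inclusion corresponds to an element
$$\iota_K=\sum_jx_j\otimes b_j\in M\otimes E^*K.$$
For $z\in E^*(X\times L)$ and $m\in M$, let $z/m=z\circ(m\wedge1)\in E^*L$ be the slant product. Then
$$z|_{K\times L}=\sum_jb_j\times(z/x_j).$$

Apply (a) to the $x_j$, and write $\phi=\sum_if_i(-)m_i$ with $m_i\in M$ and functionals $f_i:M\to E_*$. By (b), $z/x_j=\sum_if_i(x_j)\,z/m_i$.

The classes $(f_i\otimes1)\iota_{K'}\in E^*K'$ are compatible as $K'$ varies. By [Ad], they are the restrictions of a class $a_i\in E^*X$. Therefore
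$$z|_{K\times L}=\sum_ia_i|_K\times(z/m_i)\qquad\text{for all finite }L\text{ and all }z\in E^*(X\times L). \tag{5.1}$$

Choose $K'\supset K$ such that the $m_i$ lift to $E_*K'$. For $L\subset Y$ define
$$g:Q_{K'\times L}(X\times Y)\to Q_K(X)\otimes Q_L(Y),\qquad g(z)=\sum_ia_i|_K\otimes(z/m_i).$$
Here $z/m_i$ lies in $Q_L(Y)$ because $z$ extends over $X\times Y$.

By (5.1), $g$ followed by the cross product is the restriction map. By (5.1) for a point,
$$g(x\times y)=\sum_i a_i|_K\,\langle x,m_i\rangle\otimes y=x|_K\otimes y.$$
So the cross product is a pro-isomorphism between the two systems of quotients. It therefore induces an isomorphism of their filtered limits. ∎

A locally projective module is flat by (F). Taking $D=0$ and inducting on the number of factors proves Theorem C(2).

For Theorem C(1), the submodule $D$ will be $p$-divisible. Put $\Lambda=\mathbb Z_p\otimes_{\mathbb Z} MU_*$. Let $\Lambda_+$ be its positive degree part, and let $\mathfrak m=(p,\Lambda_+)$.

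**Lemma 5.2.** *Let $N$ be a flat $\Lambda$-module that vanishes in negative degrees. Let elements $y_\alpha$ lift a basis of $N/\mathfrak mN$, and let $F$ be the free module on them. Then $F/p^kF\to N/p^kN$ is an isomorphism for all $k$. For each $y\notin\mathfrak mN$ there is a functional $f:N\to\Lambda$ with $f(y)=1$.*

*Proof.* A bounded below $\Lambda/p^k$-module $W$ with $W=\mathfrak mW$ is zero, as one sees in its lowest nonzero degree. This applies first to the cokernel of $F/p^kF\to N/p^kN$. By flatness of $N/p^kN$, it then applies to the kernel.

Take $y$ to be one of the $y_\alpha$. The coefficient of $y$ gives compatible maps $N\to\Lambda/p^k$. Their limit is $f$, because $\Lambda$ is $p$-complete in each degree. ∎

**Lemma 5.3.** *Let $X$ be a space with $MU_*X$ flat. Put $N=\mathbb Z_p\otimes_{\mathbb Z} MU_*X$ and $D_N=\bigcap_kp^kN$. Then every finite subset of $N$ is carried into $D_N$ by $1-\phi$, for some finite rank $\Lambda$-linear endomorphism $\phi$ of degree zero.*

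*Proof.* By flatness and the universal coefficient spectral sequence,
$$N/\Lambda_+N=H_*(X;\mathbb Z_p)=:H.$$
Both $N$ and $H$ are torsion-free. So $D_N$ and $D_H=\bigcap_kp^kH$ are $\mathbb Q_p$-vector spaces.

*Step 1: $D_N\to D_H$ is surjective.* The positive stable stems are finite. By the Atiyah–Hirzebruch spectral sequence, the kernel and cokernel of the Hurewicz map
$$\mathbb Z_p\otimes_{\mathbb Z}\pi_n(X_+)\to N_n\to H_n$$
are killed by some integer $c>0$.

For $v\in H_n$, choose a preimage of $cv$ in $\mathbb Z_p\otimes_{\mathbb Z}\pi_n(X_+)$, and let $\sigma(v)$ be its image in $N_n$. Since $N_n$ is torsion-free, $\sigma$ is well defined and additive. If $v\in D_H$, then $\sigma(v/c)$ lies in $D_N$ and lifts $v$.

*Step 2: induction on degree.* Let $\mathcal S$ be the set of endomorphisms $1-\phi$ as in the statement. It is closed under composition, and its members preserve $D_N$.

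We show that any finite set of elements of degree at most $n$ is carried into $D_N$ by a member of $\mathcal S$. This is trivial for $n<0$. By composing members of $\mathcal S$, it suffices to treat one element $x\in N_n$.

If $x\in\Lambda_+N+D_N$, then modulo $D_N$ it is a linear combination of finitely many elements of lower degree, and the induction hypothesis applies. By Step 1, this covers the case in which the image $\bar x\in H$ lies in $D_H$.

Otherwise $\bar x=p^k\bar y$ for some $\bar y\notin pH$. Lift $\bar y$ to $y\in N_n$, and use Lemma 5.2 to choose $f$ with $f(y)=1$. Then $s=1-f(-)y$ lies in $\mathcal S$ and kills $y$. Hence
$$s(x)=s(x-p^ky)\in\Lambda_+N,$$
and the previous case applies to $s(x)$. ∎

### Proof of Theorem C(1)

The spectrum $E$ is $p$-complete, and so is each function spectrum $F(L_+,E)$. Hence the groups $E^nL$ are Ext-$p$-complete [Bo, Proposition 2.5]. In particular, they contain no nonzero $p$-divisible subgroup. Also $E_*$ is a $\mathbb Z_p$-algebra, and it is torsion-free by Landweber exactness.

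Let $X=\underline E_k$. By Lemma 4.3, Lemma 5.3 applies to $X$, and $M=E_*X=E_*\otimes_\Lambda N$ is flat.

**The Künneth isomorphism.** Let $D\subset M$ be the image of $E_*\otimes_\Lambda D_N$. It is $p$-divisible, so condition (b) of Proposition 5.1 holds. Condition (a) follows from Lemma 5.3 by base change. By induction on the number of factors, the hypothesis of [SW, Corollary 5.3] holds. So $\widehat E^*(\underline E_*)$ is a Tall–Wraith monoid with the stated modules.

**The equality $E^*X=\widehat E^*X$.** Only injectivity of $E^*X\to\widehat E^*X$ needs proof. The elements $y_\alpha$ of Lemma 5.2 define a map
$$g:\bigvee_\alpha\Sigma^{|y_\alpha|}E\to E\wedge X_+ .$$
On homotopy it induces $E_*\otimes_\Lambda F\to M$. This is a map of torsion-free groups that is an isomorphism modulo $p$. So $g$ is a mod $p$ equivalence.

Suppose that $z\in E^nX$ vanishes on all finite subcomplexes. Let $\tilde z:E\wedge X_+\to\Sigma^nE$ be its extension by the multiplication of $E$. On the summand indexed by $\alpha$, the map $\tilde zg$ is multiplication by $\langle z,y_\alpha\rangle$. This is zero, because $y_\alpha$ comes from a finite subcomplex. Thus $\tilde zg=0$. Since $E$ is $p$-complete, $\tilde z=0$, and so $z=0$.

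**Failure of projectivity.** Let $k\ge1$. Since $\pi_kX=\pi_0E$, the Hurewicz map and stabilisation give maps
$$\pi_0E\otimes_{\mathbb Z}\pi_0E\to\widetilde E_k(X)\to\pi_0(E\wedge E).$$
The composite is rationally injective and its source is torsion-free. So the first map is injective. As $\mathbb Z_p\subset\pi_0E$, the group $E_kX$ contains $\mathbb Z_p\otimes_{\mathbb Z}\mathbb Z_p$.

The multiplication map $\mathbb Z_p\otimes_{\mathbb Z}\mathbb Z_p\to\mathbb Z_p$ is split surjective and is an isomorphism modulo $p$. It is not injective, because $\mathbb Q_p\neq\mathbb Q$. Its kernel is therefore a nonzero $p$-divisible group. A submodule of a free $E_*$-module contains no such group. ∎

**Example 5.4 (Tate $K$-theory).** Let $E=KU[[q]]$. As a spectrum, it is the smash product of $KU$ with a Moore spectrum for $\mathbb Z[[q]]$. By theorems of Baer [Fu], the abelian group $\mathbb Z[[q]]$ is not free, but each finite subset of it lies in a finitely generated free direct summand.

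The inclusion of a finite $K\subset\underline E_k$ is a class in $KU^k(K)\otimes_{\mathbb Z}\mathbb Z[[q]]$. It is fixed by the projection onto some summand $\mathbb Z^n$. So the inclusion is fixed, up to homotopy, by a self-map of $\underline E_k$ that factors through $(\underline{KU}_k)^n$. That space has free $E$-homology. Hence $E_*(\underline E_k)$ is locally projective, and Theorem C(2) applies.

For $k\geq1$ this module is not projective. If it were, setting $q=0$ would show that $KU_k(\underline E_k)$ is free abelian. But that group contains $\pi_k\underline E_k=\mathbb Z[[q]]$, by the Hurewicz argument above.

## 6. Proof of Theorem D

**Lemma 6.1.** *Suppose that $T$ or $T^{\rm fil}$ has a compatible ring structure. Then for finite $K$, $x\in E^*K$ and any operation $r$, the class $r(x\times x)$ lies in the image of the cross product $c:E^*K\otimes E^*K\to E^*(K\times K)$.*

*Proof.* Write $T'$ for the functor in question, and $\sigma$ for its tautological map. The maps $p_1^*$ and $p_2^*$ factor through $c$. So $\sigma(p_1^*x)$ and $\sigma(p_2^*x)$ lie in the image of $T'(c)$, and so does their product $\sigma(x\times x)$. Evaluation at $r$ is natural and sends $\sigma(x\times x)$ to $r(x\times x)$. ∎

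Let $H=H\mathbb F_p$, and let $\mathcal A$ be the Steenrod algebra. For a sub-Hopf algebra $B$ with augmentation ideal $\bar B$, write $\mathcal A/\!/B=\mathcal A/\mathcal A\bar B$.

**Proposition 6.2.** *Let $E$ be connective, with a ring map $t:E\to H$ that induces $H^*E\cong\mathcal A/\!/B$. Suppose that $B\neq\mathbb F_p$ is finite. Then the conclusion of Lemma 6.1 fails for some stable operation $r$.*

*Proof.* Let $\omega\ne0$ lie in the top degree $d>0$ of $B$. Then $\bar B\omega=\omega\bar B=0$ and $\omega t=0$.

*Step 1: there is a map $\partial:H\to\Sigma^dE$ with $t\partial=\omega$.* This argument is due to Margolis [Mar]. The algebra $\mathcal A$ is free over the finite self-injective algebra $B$. Hence
$$\mathrm{Ext}^s_{\mathcal A}(\mathcal A/\!/B,\mathcal A)=\mathrm{Ext}^s_B(\mathbb F_p,\mathcal A)=0\qquad(s>0).$$
So the Adams spectral sequence for $[H,E]_*=[H,E^\wedge_p]_*$ is concentrated on its zero line. It realises the module map $\mathcal A/\!/B\to\mathcal A$, $a\mapsto a\omega$.

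*Step 2: there is $v\in H_*E$ such that $w=v\omega$ satisfies $w^2\ne0$.* Here $H_*E$ is a subalgebra of the dual Steenrod algebra $\mathcal A_*$, and the right action is $va=(a\otimes1)\psi(v)$. The conjugate Milnor generators satisfy
$$\psi\zeta_j=\sum_i\zeta_i\otimes\zeta_{j-i}^{p^i},\qquad
\psi\bar\tau_k=1\otimes\bar\tau_k+\sum_l\bar\tau_l\otimes\zeta_{k-l}^{p^l}.$$
For $p=2$, omit the $\bar\tau_k$. A generator of index greater than $d$ lies in $H_*E$, because each right-hand factor in its coproduct has degree $0$ or degree greater than $d$.

The element $\omega$ is nonzero on some monomial, say one with $m$ factors $\zeta$ and $n$ factors $\bar\tau$. Put
$$v=\zeta_{j_1}\cdots\zeta_{j_m}\bar\tau_{k_1}\cdots\bar\tau_{k_n},$$
where all indices exceed $d$ and any two differ by more than $d$. Modulo the ideal generated by the $\bar\tau_k$,
$$w\equiv\sum\pm\langle\omega,\zeta_{i_1}\cdots\zeta_{i_m}\bar\tau_{l_1}\cdots\bar\tau_{l_n}\rangle\prod_a\zeta_{j_a-i_a}^{p^{i_a}}\prod_b\zeta_{k_b-l_b}^{p^{l_b}}.$$
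The sum is over tuples with entries between $0$ and $d$. Different tuples give different monomials, and some coefficient is nonzero. So $w$ has nonzero image in the domain $\mathbb F_p[\zeta_1,\zeta_2,\dots]$, and $w^2\neq0$.

*Step 3: the operation.* Choose $\theta\in\mathcal A$ with $\langle\theta,w^2\rangle\ne0$. Since $w\bar B=0$, the Cartan formula gives $(wv)\omega=\pm w^2$. Therefore
$$\langle(\omega\otimes1)\Delta(\omega\theta),\,v\otimes v\rangle=\pm\langle\omega\theta,wv\rangle=\pm\langle\theta,w^2\rangle\neq0 .$$
So $(\omega\otimes1)\Delta(\omega\theta)$ is nonzero in $H^*E\otimes H^*E$. Put $r=\partial\theta t$.

Take $k>2d+|\theta|$. In degrees below $k$, the group $H^*E$ is finite and injects into $H^{*+k}(\underline E_k)$, by the Freudenthal suspension theorem. So in these degrees it injects into $H^{*+k}K$ for some finite $K\subset\underline E_k$. Let $x\in E^kK$ be the class of the inclusion. Then in $H^*K\otimes H^*K$,
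$$(\omega\otimes1)\,t\,r(x\times x)=(\omega\otimes1)\,\omega\theta(tx\times tx)\neq0 .$$
On the other hand, $(\omega\otimes1)t$ kills every cross product, because $\omega t=0$. ∎

**Proof of D(1).** At $p=2$, the spectra $H\mathbb Z$, $ku$, $ko$ and $tmf$ satisfy Proposition 6.2 with $B=\mathcal A(0)$, the exterior algebra on $Q_0$ and $Q_1$, $\mathcal A(1)$ and $\mathcal A(2)$ respectively. For $tmf$ see [Mat]. ∎

**Proof of D(2).** Suppose that $pR=p^2R$ for all $p$. In each localisation of $R$ at a maximal ideal, every prime number is zero or a unit, so that localisation contains a field. Hence $H_*(X;R)$ is flat for every $X$, and Theorem B applies.

Now suppose that $pR\ne p^2R$. Then
$$\bar R=R/(pR+\operatorname{ann}p)$$
is a nonzero $\mathbb F_p$-algebra. Let $t:HR\to H\bar R$ be the reduction, and let $\beta$ be the mod $p$ Bockstein.

The operator $\beta\otimes1$ on $H^*(K;\bar R)=H^*(K;\mathbb F_p)\otimes_{\mathbb F_p}\bar R$ kills the image of $t$. To see this, split the integral cochain complex of $K$ into pieces $\mathbb Z$ and $\mathbb Z\xrightarrow{n}\mathbb Z$. Only pieces of the second kind with $p\mid n$ contribute. There a cocycle is an element $a\in R$ with $na=0$. The Bockstein of its reduction is the image of $(n/p)a$, which lies in $\operatorname{ann}p$.

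Take $K,x,\theta,\partial$ from Proposition 6.2 for $H\mathbb Z$, with $\omega=\beta$. Choose an additive map $\lambda:R\to\mathbb F_p$ with $\lambda(1)=1$. Let $r$ be $\partial\theta\lambda$ followed by $H\mathbb Z\to HR$.

Write $x_R$ and $\bar x$ for the images of $x$ with coefficients in $R$ and in $\mathbb F_p$. Then
$$t\,r(x_R\times x_R)=\beta\theta(\bar x\times\bar x)\otimes1 .$$
By Step 3 above, the Bockstein of the first factor does not kill this class. It does kill the image under $t$ of every cross product. So the conclusion of Lemma 6.1 fails. ∎

**Proof of D(3).** Let $E=KU\vee KU\mathbb Q$ be the trivial square-zero extension. Thus
$$E^*X=KU^*X\oplus KU\mathbb Q^*(X)\,\nu,\qquad\nu^2=0.$$
This theory is Landweber exact. The maximal divisible subgroup of $E^*$ is the ideal $J=KU\mathbb Q^*\nu$, and $J^2=0$.

Let $b\in\widetilde{KU}{}^0(S^2)$ be the Bott class, with pullbacks $b_1,b_2$ to $S^2\times S^2$. Consider the subalgebra
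$$A=E^*\oplus Jb_1\oplus Jb_2\subset E^*(S^2\times S^2).$$
Let $G$ be the set of $z\in E^0(S^2\times S^2)$ such that $r(z)\in A$ for every operation $r$. Equivalently, $z^*$ lies in the image of $T^{\rm fil}A$. So a compatible ring structure would make $G$ a subgroup.

For any operation $r$, the based operation $r-r(0)$ is additive on $\widetilde E^0(S^2)=\pi_2\underline E_0$. It therefore carries the divisible subgroup $\mathbb Q\nu b$ into $Jb$. Hence $\nu b_1$ and $\nu b_2$ lie in $G$.

However, the operation $r(u+v\nu)=v^2\nu$ gives
$$r(\nu b_1+\nu b_2)=2\nu b_1b_2\notin A .$$
So $G$ is not a subgroup. ∎

## References

Numbered references to [SW] and [Ba] follow the arXiv versions.

* [Ad] J. F. Adams, *A variant of E. H. Brown's representability theorem*, Topology 10 (1971), 185–198.
* [Bal] W. Balderrama, *Algebraic theories of power operations*, arXiv:2108.06802.
* [Ba] T. Bauer, *Formal plethories*, Adv. Math. 254 (2014), 497–569; arXiv:1107.5745.
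* [BH] M. Bendersky and J. R. Hunton, *On the coalgebraic ring and Bousfield–Kan spectral sequence for a Landweber exact spectrum*, Proc. Edinb. Math. Soc. 47 (2004), 513–532.
* [BJW] J. M. Boardman, D. C. Johnson and W. S. Wilson, *Unstable operations in generalized cohomology*, Handbook of Algebraic Topology, North-Holland, 1995, 687–828.
* [Bo] A. K. Bousfield, *The localization of spectra with respect to homology*, Topology 18 (1979), 257–281.
* [Fu] L. Fuchs, *Infinite Abelian Groups*, Vols. I and II, Academic Press, 1970 and 1973.
* [HH] M. J. Hopkins and J. R. Hunton, *On the structure of spaces representing a Landweber exact cohomology theory*, Topology 34 (1995), 29–36.
* [HT] J. R. Hunton and P. R. Turner, *The homology of spaces representing exact pairs of homotopy functors*, Topology 38 (1999), 621–634.
* [Mar] H. R. Margolis, *Eilenberg–Mac Lane spectra*, Proc. Amer. Math. Soc. 43 (1974), 409–415.
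* [Mat] A. Mathew, *The homology of tmf*, Homology Homotopy Appl. 18 (2016), no. 2, 1–29.
* [MW] W. Mycroft and S. Whitehouse, *The plethory of operations in complex topological K-theory*, Ann. K-Theory 6 (2021), 481–502.
* [RW] D. C. Ravenel and W. S. Wilson, *The Hopf ring for complex cobordism*, J. Pure Appl. Algebra 9 (1977), 241–280.
* [Sc] D. Schäppi, *Flat replacements of homology theories*, arXiv:2011.12106.
* [SW] A. Stacey and S. Whitehouse, *The hunting of the Hopf ring*, Homology Homotopy Appl. 11 (2009), no. 2, 75–132; arXiv:0711.3722.
* [Th] R. Thompson, *An unstable change of rings for Morava E-theory*, arXiv:1409.3890.
* [Wi] W. S. Wilson, *The Ω-spectrum for Brown–Peterson cohomology. Part I*, Comment. Math. Helv. 48 (1973), 45–55.
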